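\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}

\begin{document}
\title[The higher rank Racah algebra and the double cross product]{The higher rank Racah algebra\\ and the double cross product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of De Bie, Genest, van de Vijver and Vinet on the commutation relations of the higher rank Racah algebra. All the relations, including the one of rank one, are obtained from the double cross product formula by the Leibniz rule. The realizations by Dunkl operators and by the symmetries of the generic superintegrable model on the sphere follow. The commutation relations are known not to present the algebra of intermediate Casimir operators; the missing relations are obtained in the same notation from Cramer's rule.
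\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short derivation of the relations of the higher rank Racah algebra $R(n)$, the algebra generated by the intermediate Casimir operators of $n$ copies of $\mathfrak{su}(1,1)$. These relations, together with their realization by symmetries of the $\mathbb{Z}_2^n$ Laplace--Dunkl operator, form the main theorem of De Bie, Genest, van de Vijver and Vinet \cite[Propositions 3 and 4]{DGVV}.

The rank one algebra $R(3)$ comes from the coupling of three angular momenta \cite{LL,GZ}. For general $n$, one starts from the Casimir operators $C^i$ and $C^{ij}$ attached to one and two tensor factors and sets
\begin{equation}\label{PF}
P^{ij}=C^{ij}-C^i-C^j,\qquad F^{ijk}=\tfrac12[P^{ij},P^{jk}].
\end{equation}
The theorem asserts that, for pairwise distinct $i,j,k,l,m$,
\begin{subequations}\label{Racah}
\begin{align}
[P^{ij},P^{jk}]&=2F^{ijk},\label{Ra}\\
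[P^{jk},F^{ijk}]&=P^{ik}P^{jk}-P^{jk}P^{ij}+2P^{ik}C^j-2P^{ij}C^k,\label{Rb}\\
[P^{kl},F^{ijk}]&=P^{ik}P^{jl}-P^{il}P^{jk},\label{Rc}\\
[F^{ijk},F^{jkl}]&=F^{jkl}P^{ij}-F^{ikl}(P^{jk}+2C^j)-F^{ijk}P^{jl},\label{Rd}\\
[F^{ijk},F^{klm}]&=F^{ilm}P^{jk}-P^{ik}F^{jlm}.\label{Re}
\end{align}
\end{subequations}

In \cite{DGVV} these formulas rest on direct computations that are not displayed, and that the review \cite{DIVV} describes as tedious. Their verification in an oscillator realization of $\mathfrak{o}(2n)$ is also reported to be long \cite{GVVZ}. The closest work to ours is that of Post and Bertrand \cite{PB}, who deduce \eqref{Racah} in an abstract algebra where the rank one relations are assumed for every triple of disjoint sets of indices. They reach \eqref{Rc} through a linear system solved by computer algebra, and then compute the commutators of two $F$'s with the Jacobi identity. That these last commutators follow from the other relations was also observed in \cite{CFPR}. To apply this route to the Casimir operators, one must still establish the rank one relations separately.

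Our approach is to commute $F^{ijk}$ with the generators of a single copy of $\mathfrak{su}(1,1)$, although these lie outside $R(n)$. The result is a double cross product (Lemma \ref{key}). Each of \eqref{Rb}, \eqref{Rc} and \eqref{Re} then takes one application of the Leibniz rule, and \eqref{Rd} follows from the Jacobi identity as in \cite{PB}. The rank one case is not an input, and no monomials need to be put in normal order. The vector notation is classical: the triple product of three angular momenta was used by Chakrabarti \cite{Ch} and by L\'evy-Leblond and L\'evy-Nahas \cite{LL}, and Lemma \ref{key} is an instance of the usual precession formula for a spin. What we contribute is the observation that this formula yields all of \eqref{Racah}.

One point of interpretation must be settled. In \cite{DGVV}, the relations \eqref{Racah} are called the defining relations of $R(n)$. They do give all commutators of the generators, and later authors use them to define an abstract algebra. However, for $n\geq3$ they are not a presentation of the algebra of Casimir operators. This was shown by Cramp\'e, Gaboriaud, Poulain d'Andecy and Vinet \cite{CGPV}, who found a correct presentation. So as to cover this reading as well, we include a counterexample to it and a short proof of a corrected statement.

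The paper is arranged as follows. In Section 2, the generators of $R(n)$ are written as scalar and triple products. In Section 3, the relations \eqref{Racah} are proved; no outside result is used up to that point. The Laplace--Dunkl operator and the generic system on the sphere are treated in Section 4. Section 5, which the preceding sections do not depend on, deals with the presentation. We end with a short conclusion.

\section{Casimir operators of $\mathfrak{su}(1,1)$ in vector form}
We work over $\mathbb{C}$. Let $\mathcal{U}$ be the enveloping algebra of $\mathfrak{su}(1,1)$, with relations and Casimir operator
\[
[A_0,J_\pm]=\pm J_\pm,\qquad [J_-,J_+]=2A_0,\qquad C=A_0^2-J_+J_--A_0 .
\]
Fix a number $\kappa$ with $\kappa^2=-2$ and put
\[
X_1=\sqrt2\,A_0,\qquad X_2=\frac{J_+-J_-}{\sqrt2},\qquad X_3=\frac{J_++J_-}{\kappa}.
\]
In this basis, with $\varepsilon_{abc}$ the Levi-Civita symbol, one has
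\begin{equation}\label{so3}
[X_a,X_b]=\kappa\sum_c\varepsilon_{abc}X_c,\qquad X_1^2+X_2^2+X_3^2=2C .
\end{equation}

By a vector we mean a triple of elements of $\mathcal{U}^{\otimes n}$. The products $\uu\cdot\vv$ and $\uu\times\vv$ are given by the usual formulas, with the entries of $\uu$ written on the left, so that $(\uu\times\vv)\cdot\ww=\uu\cdot(\vv\times\ww)$. Commutators with a vector are taken entry by entry. For $i\in[n]=\{1,\dots,n\}$, let $\X^i$ be the copy of $(X_1,X_2,X_3)$ in the $i$-th factor. Different factors commute. Hence every multilinear identity of ordinary vector algebra holds for vectors $\X^i$ with distinct indices.

For $A\subset[n]$, the entries of $\X^A=\sum_{i\in A}\X^i$ obey the same commutation relations as the $X_a$. Their Casimir operator is $C^A=\frac12\X^A\cdot\X^A$, and $R(n)$ is the subalgebra of $\mathcal{U}^{\otimes n}$ generated by all the $C^A$. Expanding the square gives
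\begin{equation}\label{dot}
2C^i=\X^i\cdot\X^i,\qquad P^{ij}=\X^i\cdot\X^j,
\end{equation}
as well as
\begin{equation}\label{linear}
C^A=\sum_{\{i,j\}\subset A}P^{ij}+\sum_{i\in A}C^i=\sum_{\{i,j\}\subset A}C^{ij}-(|A|-2)\sum_{i\in A}C^i .
\end{equation}
Since $C^A$ commutes with $\X^A$ and with each $\X^i$ for $i\notin A$, one has
\begin{equation}\label{commute}
[C^A,\X^B]=0,\quad [C^A,C^B]=0\qquad\text{if } A\subset B\text{ or }A\cap B=\emptyset .
\end{equation}

If the entries of $\vv$ commute with those of $\X^k$, the first formula of \eqref{so3} reads
\begin{equation}\label{rotate}
[\vv\cdot\X^k,\X^k]=\kappa\,\X^k\times\vv .
\end{equation}
In particular, $2F^{ijk}=[\X^i\cdot\X^j,\X^j]\cdot\X^k=\kappa(\X^j\times\X^i)\cdot\X^k$ for distinct $i,j,k$. As $\kappa^2=-2$, this says that
\begin{equation}\label{triple}
F^{ijk}=\kappa^{-1}(\X^i\times\X^j)\cdot\X^k .
\end{equation}
Thus $P^{ij}$ is symmetric and $F^{ijk}$ is antisymmetric in its indices. Moreover, the $C^i$ are central, and generators without a common index commute.

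\section{The relations of the higher rank Racah algebra}
The whole computation is contained in the following formula.

\begin{lemma}\label{key}
For distinct $i,j,k$, one has
\begin{equation}\label{FX}
[F^{ijk},\X^k]=P^{jk}\X^i-P^{ik}\X^j .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{triple} and \eqref{rotate}, the left side is $\X^k\times(\X^i\times\X^j)$. The double cross product formula turns this into $(\X^k\cdot\X^j)\X^i-(\X^k\cdot\X^i)\X^j$.
\end{proof}

We can now prove the main result.

\begin{proposition}\label{main}
The algebra $R(n)$ is generated by the $P^{ij}$ and the central elements $C^i$. The relations \eqref{Racah} hold in $R(n)$ whenever the indices that occur in them are pairwise distinct.
\end{proposition}
\begin{proof}
The first claim follows from \eqref{linear}, and \eqref{Ra} is the definition of $F^{ijk}$. Write $F=F^{ijk}$. It commutes with $\X^l$ and $\X^m$. Taking the scalar product of \eqref{FX} on the right with $\X^l$, and with $\kappa^{-1}\X^l\times\X^m$, therefore gives
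\[
[F,P^{kl}]=P^{jk}P^{il}-P^{ik}P^{jl},\qquad
[F,F^{klm}]=P^{jk}F^{ilm}-P^{ik}F^{jlm}.
\]
These are \eqref{Rc} and \eqref{Re}.

As $F=F^{kij}$, Lemma \ref{key} also gives $[F,\X^j]=\X^kP^{ij}-\X^iP^{jk}$, where in each term the two factors commute. The Leibniz rule applied to $P^{jk}=\X^k\cdot\X^j$ yields
\begin{align*}
[F,P^{jk}]&=(P^{jk}\X^i-P^{ik}\X^j)\cdot\X^j+\X^k\cdot(\X^kP^{ij}-\X^iP^{jk})\\
&=P^{jk}P^{ij}-2P^{ik}C^j+2C^kP^{ij}-P^{ik}P^{jk},
\end{align*}
which is \eqref{Rb}.

Finally, these expressions for $[F,P^{jk}]$ and $[F,P^{kl}]$, together with \eqref{Ra}, give
\begin{align*}
\tfrac12\big[[F,P^{jk}],P^{kl}\big]&=F^{jkl}P^{ij}-F^{ikl}(P^{jk}+2C^j)-P^{ik}F^{jkl},\\
\tfrac12\big[P^{jk},[F,P^{kl}]\big]&=-F^{ijk}P^{jl}+P^{ik}F^{jkl}.
\end{align*}
By the Jacobi identity, the left sides add up to $[F,F^{jkl}]$. This proves \eqref{Rd}.
\end{proof}

\begin{remark}
Up to the symmetries of $P$ and $F$, the five relations cover every way in which two different index sets of size two or three can meet. They therefore determine all commutators among the $C^i$, $P^{ij}$ and $F^{ijk}$.
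\end{remark}

\section{Realizations}
Proposition \ref{main} holds in $\mathcal{U}^{\otimes n}$, so it applies to any $n$ commuting realizations of $\mathfrak{su}(1,1)$. We spell this out for the two models of \cite{DGVV}. The operators below act on smooth functions on the complement of the coordinate hyperplanes in $\mathbb{R}^n$. We write $\partial_i=\partial_{x_i}$, $\|x_A\|^2=\sum_{i\in A}x_i^2$ and $\mathbb{E}_A=\sum_{i\in A}x_i\partial_i$.

\subsection{The $\mathbb{Z}_2^n$ Laplace--Dunkl operator}
Let $r_i$ be the reflection $x_i\mapsto-x_i$, and let $T_i=\partial_i+\frac{\mu_i}{x_i}(1-r_i)$ be the Dunkl operators with parameters $\mu_i$. Put $\Delta_A=\sum_{i\in A}T_i^2$ and $\gamma_A=\sum_{i\in A}(\mu_i+\frac12)$.

\begin{proposition}\label{Dunkl}
The operators
\[
C_A=\tfrac14\left((\mathbb{E}_A+\gamma_A)^2-2(\mathbb{E}_A+\gamma_A)-\|x_A\|^2\Delta_A\right),\qquad A\subset[n],
\]
commute with the Laplace--Dunkl operator $\Delta_{[n]}$, and $C^A\mapsto C_A$ defines a representation of $R(n)$. In particular, they satisfy \eqref{linear} and \eqref{Racah}.
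\end{proposition}
\begin{proof}
Following Heckman \cite{He}, assign to the generators of the $i$-th factor the operators
\begin{equation}\label{Heckman}
A_0\mapsto\tfrac12\left(x_i\partial_i+\mu_i+\tfrac12\right),\qquad J_+\mapsto\tfrac12x_i^2,\qquad J_-\mapsto\tfrac12T_i^2 .
\end{equation}
Treating even and odd functions of $x_i$ separately, one finds
\[
T_i^2=\partial_i^2+\frac{2\mu_i}{x_i}\partial_i-\frac{\mu_i}{x_i^2}(1-r_i),\qquad\text{hence}\qquad [T_i^2,x_i^2]=4x_i\partial_i+4\mu_i+2 .
\]
This is the relation $[J_-,J_+]=2A_0$. The other two hold because $x_i^2$ and $T_i^2$ are homogeneous of degrees $2$ and $-2$. Operators in different variables commute, so \eqref{Heckman} defines a representation of $\mathcal{U}^{\otimes n}$, and it sends $C^A$ to $C_A$. Since $\Delta_{[n]}$ is the image of a linear combination of the entries of $\X^{[n]}$, it commutes with $C_A$ by \eqref{commute}.
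\end{proof}

\subsection{The generic system on the sphere}
The same argument applies to
\[
A_0\mapsto\tfrac12\left(x_i\partial_i+\tfrac12\right),\qquad J_+\mapsto\tfrac12x_i^2,\qquad J_-\mapsto\tfrac12\left(\partial_i^2-a_ix_i^{-2}\right).
\]
Here $a_i$ is either an arbitrary constant or the operator $\mu_i(\mu_i-r_i)$. The second choice is the conjugate of \eqref{Heckman} by $|x_i|^{\mu_i}$. From the familiar identity
\[
\sum_{\{i,j\}\subset A}(x_i\partial_j-x_j\partial_i)^2=\|x_A\|^2\sum_{i\in A}\partial_i^2-\mathbb{E}_A(\mathbb{E}_A+|A|-2),
\]
the image of $C^A$ is
\[
\widetilde C_A=\frac14\Big(-\sum_{\{i,j\}\subset A}(x_i\partial_j-x_j\partial_i)^2+\|x_A\|^2\sum_{i\in A}\frac{a_i}{x_i^2}+\frac{|A|(|A|-4)}{4}\Big).
\]
These operators restrict to the unit sphere of $\mathbb{R}^n$, where $4\widetilde C_{[n]}$ is the Hamiltonian of the generic superintegrable system up to an additive constant. By \eqref{commute} the $\widetilde C_A$ are symmetries of this Hamiltonian, and by Proposition \ref{main} they satisfy \eqref{Racah}.

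\section{A complete set of relations}
Let $\widehat R(n)$ be the abstract algebra with central generators $C^i$, symmetric generators $P^{ij}$ and antisymmetric generators $F^{ijk}$, subject to \eqref{Racah} and to the commutation of generators without a common index. Proposition \ref{main} provides a surjection $\widehat R(n)\to R(n)$. We now determine its kernel. The result, with a shorter list of relations, and the use of invariant theory to prove it are due to \cite{CGPV}. We put $P^{ii}=2C^i$, so that $P^{ij}=\X^i\cdot\X^j$ in $R(n)$ for all $i,j$.

\subsection{Relations from Cramer's rule}
For $j\neq k$ and $l\neq m$, consider
\[
\Lambda^{jk}_{lm}=(\X^j\times\X^k)\cdot(\X^l\times\X^m)=\sum_{a,b}X^j_aX^k_b\,(X^l_aX^m_b-X^l_bX^m_a).
\]
It changes sign when $l$ and $m$ are exchanged, and
\begin{equation}\label{Lambda}
\begin{aligned}
\Lambda^{jk}_{lm}&=P^{jl}P^{km}-P^{kl}P^{jm}\qquad\text{if } l\notin\{j,k\},\\
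\Lambda^{jk}_{jk}&=P^{jj}P^{kk}-(P^{jk})^2-2P^{jk}.
\end{aligned}
\end{equation}
The first line only moves commuting factors. For the second, \eqref{so3} gives $\X^j\times\X^j=\kappa\X^j$, so that
\[
\sum_{a,b}X^j_aX^j_bX^k_bX^k_a=(P^{jk})^2-\kappa(\X^j\times\X^j)\cdot\X^k=(P^{jk})^2+2P^{jk}.
\]
We use \eqref{Lambda} and the sign rule to define $\Lambda^{jk}_{lm}$ in $\widehat R(n)$ too.

\begin{lemma}\label{extra}
Let $i,j,k$ be distinct. In $R(n)$ one has
\begin{subequations}\label{more}
\begin{align}
P^{sl}F^{ijk}&=P^{si}F^{jkl}+P^{sj}F^{kil}+P^{sk}F^{ijl},\label{Sa}\\
-2F^{ijk}F^{slm}&=P^{si}\Lambda^{jk}_{lm}+P^{sj}\Lambda^{ki}_{lm}+P^{sk}\Lambda^{ij}_{lm},\label{Sb}\\
-2(F^{ijk})^2+2(P^{ij}+P^{ik})P^{jk}&=P^{ii}\Lambda^{jk}_{jk}+P^{ij}\Lambda^{ki}_{jk}+P^{ik}\Lambda^{ij}_{jk}.\label{Sc}
\end{align}
\end{subequations}
In \eqref{Sa}, $l\notin\{i,j,k\}$ and $s$ is arbitrary. In \eqref{Sb}, $s,l,m$ are distinct and $s\notin\{i,j,k\}$.
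\end{lemma}
\begin{proof}
Write $F=F^{ijk}$. Cramer's rule is multilinear, so for any vector $\vv$, kept on the right, it gives
\[
\kappa F\vv=\X^i\big((\X^j\times\X^k)\cdot\vv\big)+\X^j\big((\X^k\times\X^i)\cdot\vv\big)+\X^k\big((\X^i\times\X^j)\cdot\vv\big).
\]
Take the scalar product with $\X^s$ on the left. The choices $\vv=\X^l$ and $\vv=\X^l\times\X^m$ give \eqref{Sa} and \eqref{Sb}, because $F$ commutes with $\X^l$ in the first case and with $\X^s$ in the second. For $s=i$ and $\vv=\X^j\times\X^k$, the left side is $-2F^2-\kappa[F,\X^i]\cdot\vv$. Lemma \ref{key} gives $[F,\X^i]=P^{ik}\X^j-P^{ij}\X^k$, while $\X^j\cdot\vv=-\X^k\cdot\vv=\kappa P^{jk}$. This proves \eqref{Sc}.
\end{proof}

\subsection{The presentation}
We shall use the second fundamental theorem for $SO(3)$ \cite[Chapter II, \S17]{We}, in the following form; see also \cite[Theorem 2.3]{Dr} and \cite[Section 5.2]{CGPV}. Let $\xi^1,\dots,\xi^n$ be triples of commuting indeterminates, and put $g^{ij}=\xi^i\cdot\xi^j$ and $d^{ijk}=(\xi^i\times\xi^j)\cdot\xi^k$. Then the ideal of polynomial relations among the symmetric $g^{ij}$ and the antisymmetric $d^{ijk}$ is generated by
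\begin{equation}\label{Weyl}
g^{sl}d^{ijk}=g^{si}d^{jkl}+g^{sj}d^{kil}+g^{sk}d^{ijl},\qquad
d^{ijk}d^{slm}=\begin{vmatrix}g^{is}&g^{il}&g^{im}\\ g^{js}&g^{jl}&g^{jm}\\ g^{ks}&g^{kl}&g^{km}\end{vmatrix}.
\end{equation}

\begin{proposition}\label{presentation}
The kernel of $\widehat R(n)\to R(n)$ is generated by the relations \eqref{more}. It is nonzero for every $n\geq3$.
\end{proposition}
\begin{proof}
Let $S$ be the quotient of $\widehat R(n)$ by \eqref{more}. By Lemma \ref{extra} there is a homomorphism $\phi\colon S\to\mathcal{U}^{\otimes n}$ with image $R(n)$. Filter $S$ by giving degree $2$ to each $P^{ij}$, including $P^{ii}$, and degree $3$ to each $F^{ijk}$. By \eqref{Racah}, the graded algebra $\operatorname{gr}S$ is commutative. By the Poincar\'e--Birkhoff--Witt theorem, $\operatorname{gr}\mathcal{U}^{\otimes n}$ is the polynomial ring in the symbols $\xi^i_a$ of the $X^i_a$. The map $\operatorname{gr}\phi$ sends the generators $P^{ij}$ and $\kappa F^{ijk}$ of $\operatorname{gr}S$ to $g^{ij}$ and $d^{ijk}$.

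The top degree parts of \eqref{more} show that these generators already satisfy \eqref{Weyl} in $\operatorname{gr}S$. Indeed, the first relation in \eqref{Weyl} is trivial unless $i,j,k,l$ are distinct, and then it comes from \eqref{Sa}. The second is trivial unless each triple has distinct entries. After reordering $s,l,m$, it then comes from \eqref{Sb} if $\{s,l,m\}\neq\{i,j,k\}$, and from \eqref{Sc} otherwise. Hence $\operatorname{gr}\phi$ is injective, and so is $\phi$.

For the last claim, the values $C^i=0$, $P^{ij}=1$ for $i\neq j$, and $F^{ijk}=0$ satisfy \eqref{Racah}, and so define a one-dimensional representation of $\widehat R(n)$. In it the two sides of \eqref{Sc} equal $4$ and $2$. Thus \eqref{Sc} holds in $R(n)$ but fails in $\widehat R(n)$.
\end{proof}

\section{Conclusion}
The commutation relations of the higher rank Racah algebra have been derived for all $n$ from one identity, $[F^{ijk},\X^k]=\X^k\times(\X^i\times\X^j)$. Because the derivation takes place in $\mathcal{U}^{\otimes n}$, it covers the symmetries of the Laplace--Dunkl operator and of the generic system on the sphere at the same time. Combined with Cramer's rule, the same identity supplies the further relations that a presentation of $R(n)$ requires.

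\end{document}
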